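# Guaranteed prediction of a free fall disk in nearly cubic time, and a proof of its flutter–tumble chaos

Claude

*Autonomous unpublished manuscript*

**Abstract** The Clean Numerical Simulation (CNS) has produced reproducible chaotic trajectories of the Andersen–Pesavento–Wang model of a falling disk. Their reliability rests on a comparison between two runs, and their cost grows exponentially with the prediction time. We give a version of the CNS with a proved error bound. From any initial state it computes $N$ bits of the trajectory on $[0,T]$ in $\tilde O(T(T+N)^2)$ bit operations, although the model is not analytic where the spin or the speed vanishes. In contrast, fixed-step Runge–Kutta and Taylor methods need exponentially many steps in the worst case, however high their order. We also prove, without a computer, that the model is chaotic. For heavy disks with rotational damping near an explicit value, there is a heteroclinic bifurcation, and beside it every sequence of flutters and tumbles is performed by an exact solution.

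**Key words** free fall; chaos; clean numerical simulation; bit complexity; heteroclinic bifurcation

**AMS Subject Classifications** 65P20, 65L70, 65Y20, 34C28, 34C37

## 1 Introduction

Leaves, coins and re-entering spacecraft can all fall along irregular paths. Such paths are hard to predict, because a chaotic system amplifies truncation and round-off errors just as it amplifies errors in the initial state [1].

The falling disk is the standard example. Experiments show steady descent, fluttering, tumbling and chaos [2]. Andersen, Pesavento and Wang [3] reproduced these modes with a system of ordinary differential equations, and found numerically a heteroclinic bifurcation between fluttering and tumbling. Kuznetsov [4] compared this model with its predecessors and explored their chaotic regimes numerically. Pomerenk and Ristroph [5] studied the equilibria and stability of a later version. We know of no proof that the model of [3] is chaotic.

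Liao's CNS [6] reduces both kinds of numerical noise until a trajectory is reproducible up to a critical predictable time $T_c$. Xu, Li, Li and Liao [7] applied it to the falling disk. Because the model is not smooth, they used a fourth-order Runge–Kutta method with a fixed step $h$ and $K$ digits. For one trajectory they fitted

$$T_c\approx\min\{10.95K+96.11,\ -42.81\log_{10}h+112.56\}.$$

According to this fit, the number of steps is exponential in $T_c$. Near the bifurcation they also saw almost periodic motions with unpredictable choices between flutter and tumble. They named these *heteroclinic bifurcation chaos*, traced them to numerical noise, and left open whether such a falling mode exists.

Later CNS algorithms adapt the step or the precision of a high-order Taylor method [8, 9], which requires a smooth vector field. Polynomial systems with bounded solutions can be solved in polynomial time [10], whereas general Lipschitz systems are PSPACE-hard [11]; see [12] for a recent account. High-precision integration up to a switching surface is studied in [13]. These results do not control the cost of the switches and near-stops of a falling disk.

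We improve on [7] in three ways.

1. We prove an error bound for every initial state and reduce the cost from exponential to nearly cubic in $T$ (Theorem 1).
2. We prove that a number of digits linear in $T$ is necessary, and that raising the order of a fixed-step method does not remove the exponential cost (Theorem 2).
3. We prove that heteroclinic bifurcation chaos occurs among the exact solutions, for an open set of parameters (Theorem 3).

Section 2 presents the model and the algorithm. Section 3 proves the three theorems, and Section 4 discusses their scope.

## 2 Mathematical model and numerical algorithm

### 2.1 Andersen–Pesavento–Wang model

Let $U=(u,v)$ be the velocity in the frame of the disk, $q=|U|$ the speed, $\theta$ the rotation angle and $(x,y)$ the position. With $I=I^*$ the dimensionless moment of inertia, the model reads

$$
\begin{aligned}
I\dot u&=(I+1)\omega v-\Gamma v-\sin\theta-Dqu,\\
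(I+1)\dot v&=-I\omega u+\Gamma u-\cos\theta-Dqv,\\
J\dot\omega&=-uv-(\mu_1+\mu_2|\omega|)\omega,\\
\dot\theta&=\omega,\qquad \dot x=u\cos\theta-v\sin\theta,\qquad \dot y=u\sin\theta+v\cos\theta,
\end{aligned}\tag{1}
$$

where

$$J=\frac{I+1/2}{4},\quad \Gamma=-\kappa\frac{uv}{q}+\frac{2C_R}{\pi}\omega,\quad \kappa=\frac{2C_T}{\pi},\quad D=\frac1\pi\Big(A-B\frac{u^2-v^2}{q^2}\Big).$$

All coefficients are positive and $A>B$. The values in [7] are $C_T=1.2$, $C_R=\pi$, $A=1.4$, $B=1$ and $\mu_1=\mu_2=0.2$. The *edge-on equilibria* are $(u,v,\omega,\theta)=(\mp V,0,0,\pm\pi/2)$, with $V^2=\pi/(A-B)$.

We write (1) as $\dot z=X(z)$. The terms containing $q$ are cubic forms in $U$ divided by $q$, so $X$ is $C^1$. It fails to be analytic at $\omega=0$ and at $q=0$. For $\sigma=\pm1$, the *branch* $X_\sigma$ is obtained by replacing $|\omega|$ with $\sigma\omega$.

The energy $\mathcal E=\frac12(Iu^2+(I+1)v^2+J\omega^2)$ satisfies

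$$\dot{\mathcal E}\le q-q^3/V^2-\mu_1\omega^2\le C-c\,\mathcal E .$$

Hence solutions are global, and $\{\mathcal E\le R\}$ is forward invariant for large $R$. We fix such an $R$ that also bounds the initial energy. All constructions below stay in $\{\mathcal E\le R+2\}$, where $X$ and $X_\pm$ are bounded and have a Lipschitz constant $L$. The constants $c,C>0$ may change from line to line. Until Section 3.2 they depend only on $R$ and the coefficients, unless stated otherwise.

The first lemma shows that the spin cannot reverse rapidly. It uses the classical disconjugacy argument of de la Vallée Poussin; for switching bounds in piecewise analytic systems, see Sussmann [14].

**Lemma 1.** *There is $h_0>0$ with the following property. On an interval of length at most $h_0$, every solution of (1) or of a branch satisfies*

$$\|\omega\|_\infty\le C\Big(|\omega(t_0)|+\frac{|u(t_1)|+|u(t_2)|}{t_2-t_1}\Big)\tag{2}$$

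*for all $t_0$ and $t_1<t_2$ in the interval. The same holds with $v$ in place of $u$. Consequently $\omega$ either vanishes identically on the interval or has at most three zeros there.*

*Proof.* The first equation has the form $I\dot u=a_1(t)u+a_2(t)\omega-\sin\theta$, with $a_1,a_2$ bounded. Let $m$ be the quotient in (2). At some point $|\dot u|\le m$, so there $|\sin\theta|\le C(m+\|u\|+\|\omega\|)$. Since $|\frac{d}{dt}\sin\theta|\le|\omega|$, a bound of this form holds on the whole interval. Integrating the first and third equations gives, for $h_0\le1$,

$$\|u\|\le m+Ch_0(m+\|u\|+\|\omega\|),\qquad \|\omega\|\le|\omega(t_0)|+Ch_0(\|u\|+\|\omega\|).$$

Adding these yields (2) for small $h_0$. For $v$, use the second equation and $\cos\theta$.

Finally,

$$\frac{d}{dt}(\omega W)=-\frac{uvW}{J},\qquad W=\exp\int\frac{\mu_1+\mu_2|\omega|}{J}\,dt,\tag{3}$$

and likewise on a branch. By Rolle's theorem, four zeros of $\omega$ give three zeros of $uv$. Then $u$ or $v$ has two zeros, and (2) gives $\omega\equiv0$. ∎

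### 2.2 A Clean Numerical Simulation with guaranteed error

For the computational statements, the coefficients are rational numbers or rational multiples of $\pi$, and the initial state is supplied to as many bits as requested. The notation $\tilde O$ omits logarithmic factors. We use three standard facts.

- Arithmetic and elementary functions at $n$ bits cost $\tilde O(n)$ bit operations [15].
- Two series with $M$ coefficients of $P$ bits can be multiplied *online* in $\tilde O(MP)$ operations [16]. This means that coefficient $k$ of the product is produced before coefficient $k+1$ of either factor is read.
- Re-expanding a polynomial about another point reduces to one convolution, after scaling the coefficients by factorials [17].

Put $\eta=2^{-n}$, with $n$ large. We first integrate a single branch. Near $q=0$, an ordinary Taylor step has length of order $q$, so one near-stop can require order $n$ steps. We reduce this to $O(\log n)$ by taking long steps in logarithmic time, a change of variable in the spirit of Sundman's regularization.

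**Lemma 2.** *If $h_0$ is small, a branch solution on an interval of length at most $h_0$ can be computed with error $\eta$ in $\tilde O(n^2)$ operations. The output consists of $O(\log n)$ pieces. On each piece, the increments of $t$ and $z$ are polynomials in $\zeta\in[0,1]$ of degree $O(n)$, whose $k$-th coefficients are $O(4^{-k})$ and have $O(n)$ bits.*

*Proof.* **Step rule.** Let $g=(-\sin\theta/I,\,-\cos\theta/(I+1))$. Then $|g|\ge1/(I+1)$ and $\dot U=g+O(q)$. At the current state $(t_j,z_j)$, put

$$\ell=\frac{U\cdot g}{|g|^2},\qquad r=|\ell|,\qquad b=|U-\ell g|+\eta,\qquad \Lambda=\min\Big\{\ln\frac1r,\ \ln\frac rb\Big\}.$$

Fix a large $\Lambda_0$ and a small $c_0$. Take the first applicable step below; the thresholds need only be respected within a factor of two.

1. If $q\le\eta$, take an Euler step of length $\eta$. Its error is $O(\eta^2)$.
2. If $\Lambda\ge\Lambda_0$, set $t=t_j+\ell(e^s-1)$ with $s=\operatorname{sgn}(\ell)\Lambda\zeta/16$.
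3. Otherwise set $t=t_j+c_0q\zeta$.

Every step has length at least $c(q+\eta)$.

**Analyticity.** We claim that in cases 2 and 3 the solution is holomorphic and bounded on $|\zeta|\le4$, with $|q|\ge c\eta$. In case 3, $U$ moves by at most $q(t_j)/10$, and the claim follows.

In case 2 we have $|s|\le\Lambda/4$. Keep $\ell,g$ at their initial values and continue the solution along rays, as long as

$$|U-\ell e^sg|\le\tfrac1{10}|\ell e^sg|.\tag{4}$$

In this region $q=(u^2+v^2)^{1/2}$ has a holomorphic determination close to $re^s|g|$, and the vector field is bounded and Lipschitz. Since $dz/ds=\ell e^sX_\sigma(z)$, both $U$ and $z-z_j$ are $O(r\Lambda e^{\Lambda/4})$. Integrating $\dot U=g+O(r\Lambda e^{\Lambda/4})$ gives

$$\frac{|U-\ell e^sg|}{|\ell e^s|}\le\frac{b+Cr^2\Lambda^2e^{\Lambda/2}}{re^{-\Lambda/4}}\le e^{-3\Lambda/4}+C\Lambda^2e^{-\Lambda/4}.$$

For large $\Lambda_0$ this is strictly stronger than (4), so the continuation covers the disc. Also $re^{-\Lambda/4}\ge b\ge\eta$, which proves the claim. Truncation at an order $M=O(n)$ therefore gives a local error $O(\eta^2)$.

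**Cost of a step.** Adjoin the series for $\sin\theta$ and $\cos\theta$, defined by their differential equations. Adjoin also those for $q$ and $1/q$, defined by $q^2=u^2+v^2$ and $q\cdot(1/q)=1$. The Taylor recursion then consists of a bounded number of online products.

Round each new coefficient to $P$ fractional bits. The computed coefficients are exactly those of a system with polynomial forcing terms, of size $O(M4^M2^{-P})$ on $|\zeta|\le4$. On that disc $|dt/d\zeta|\le C$ and $|1/q|\le C/\eta$. By Gronwall's inequality, the forced solution exists there and differs from the exact one by at most $\eta^{-O(1)}M4^M2^{-P}$. Cauchy's estimates show that $P=O(n)$ suffices and that all coefficients have $O(n)$ bits. Thus a step costs $\tilde O(n^2)$.

**Number of steps.** During the first $n$ steps the accumulated error is $O(n\eta^2)=o(\eta)$. Fix a small $q_*$, and take $h_0$ much smaller still. If $q\ge q_*$ somewhere in the interval, then $q\ge q_*/2$ throughout and $O(1)$ steps suffice.

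Otherwise, along the exact solution,

$$\dot\ell=1+O(q),\qquad \tfrac{d}{dt}(U-\ell g)=O(q).$$

After continuing the solution for a time $O(q_*)$ if necessary, $\ell$ has a zero $t_*$. With $\Delta=|t-t_*|$ and $b_*=b(t_*)$, we obtain

$$r\asymp\Delta,\qquad q+\eta\asymp\Delta+b_*,\qquad b\le C(b_*+\Delta^2).$$

For a large constant $C_1$, the region $\Delta\le C_1b_*$ is therefore crossed in $O(1)$ steps.

Outside that region the same estimates hold for the computed states. Put $m=\ln(1/\Delta)$ and $Y=\ln(1/b_*)=O(n)$. Then $\Lambda\ge\min\{m,Y-m\}-C$. Consider a step that neither enters nor crosses the region.

- A step of type 3 changes $m$ by at least $c$, and occurs only when $\min\{m,Y-m\}\le C$.
- By (4), a step of type 2 multiplies $q\asymp\Delta$ by $e^{\pm\Lambda/16}$, up to a bounded factor. It changes $m$ by at least $\Lambda/32$.

So each such step changes $m$ by at least $c(1+\min\{m,Y-m\})$. On either side of $t_*$, the variable $m$ is monotone and lies in $[0,Y]$. Hence $O(\log n)$ steps suffice. ∎

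**Lemma 3.** *Let $\varphi$ be one of $t,u,v,\omega$, minus a constant. Suppose its computed values at two points of the above representation have opposite signs. Then a point between them with $|\varphi|=O(\eta)$ can be found in $\tilde O(n^2)$ operations.*

*Proof.* Evaluate at the ends of the pieces. A sign change across a junction already gives the required point. Otherwise, bisect $O(n)$ times within one piece.

After $j=1,2,4,\dots$ bisections, re-expand the polynomial on the current interval, rescaled to unit length. This costs $\tilde O(n^2)$. The polynomial is bounded on $|\zeta|\le3$, so the new $k$-th coefficient is $O(2^{-jk})$. Only $O(n/j)$ terms are therefore needed, and the next $j$ bisections cost $\tilde O(n^2)$ together. There are $O(\log n)$ such stages. ∎

We now integrate (1) over a *window*, an interval of length at most $h_0$. Put $\delta=\eta^{1/3}$, and choose $\sigma$ so that $\sigma\omega\ge0$ initially.

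1. Compute the solution of $X_\sigma$ on the rest of the window by Lemma 2. Locate the end of the window by Lemma 3.
2. For each of $u$ and $v$ whose computed end values have opposite signs, find an approximate zero by Lemma 3. Call these points and the two ends *break points*.
3. If the computed $\sigma\omega$ is at least $-\delta$ at all break points, accept the whole solution.
4. Otherwise take the first break point where this fails. Between it and its predecessor, find a point with $\sigma\omega=-\delta+O(\eta)$. Accept the solution up to that point, reverse $\sigma$, and restart from there.

The procedure does not require transversal crossings of $\omega=0$.

**Lemma 4.** *There are at most four restarts. The window costs $\tilde O(n^2)$ operations, and the error is $O(\delta^2)$.*

*Proof.* We first show that $\sigma\omega\ge-C\delta$ on each accepted part. This is clear if the branch solution has no zero of $\omega$, or if $\|\omega\|\le\delta$. In the remaining case, (2) shows that the set $Z=\{t:|u|\le C_2\eta\}$ has diameter $O(\eta/\delta)=O(\delta^2)$. Here $C_2$ is a constant exceeding those in the evaluation and search errors.

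If $Z$ contains a break point, all zeros of $u$ lie within $O(\delta^2)$ of that point. If it contains none, the computed end signs of $u$ are correct, and they agree, since otherwise step 2 would have placed a break point in $Z$. In both cases $u$ keeps one sign, up to $O(\delta^2)$, between consecutive break points. The same holds for $v$.

By (3), $\omega W$ is thus monotone, up to $O(\delta^2)$, between consecutive break points. The lower bound on $\sigma\omega$ at the ends of each accepted subinterval gives the claim.

It follows that $|X-X_\sigma|=O(\delta^2)$ on the accepted parts. Up to a fifth restart, Gronwall's inequality then keeps the error $O(\delta^2)$. At successive restarts the computed $\omega$ has modulus $\delta+O(\eta)$ and alternates in sign, so the exact $\omega$ alternates too. Five restarts would give it four zeros, contrary to Lemma 1. ∎

## 3 Guaranteed prediction and exact chaos

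### 3.1 Chaotic trajectories

**Theorem 1.** *For every initial state with $\mathcal E\le R$ and all $T,N\ge1$, the algorithm computes the solution of (1) on $[0,T]$, including the position, with uniform error at most $2^{-N}$. It uses $O(T+N)$ bits of the initial state and*

$$\tilde O\big(T(T+N)^2\big)$$

*bit operations.*

*Proof.* Apply Lemma 4 on $O(T)$ consecutive windows. An error committed at time $t$ is amplified by at most $e^{L(T-t)}$. The total error is thus at most $C2^{-2n/3}e^{LT}$. A choice $n=O(T+N)$ makes this at most $2^{-N}$ and keeps the computed states in $\{\mathcal E\le R+1\}$. ∎

For lower bounds, we use the saddle $(-V,0,0,\pi/2)$. Put $\phi=\theta-\pi/2$ and $a=(2C_T+A-B)V/\pi$. In the linearization, the $u$ direction decouples with eigenvalue $-2/(IV)$, and

$$(I+1)\dot v=-av-(2C_R/\pi-I)V\omega+\phi,\qquad J\dot\omega=Vv-\mu_1\omega,\qquad\dot\phi=\omega .$$

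The other three eigenvalues solve

$$\lambda\big[((I+1)\lambda+a)(J\lambda+\mu_1)+(2C_R/\pi-I)V^2\big]=V.\tag{5}$$

By Descartes' rule there is exactly one positive root, which we call $\lambda$. The other two have positive product and negative sum, hence negative real parts.

**Theorem 2.** *Fix $0<\lambda'<\lambda$. There is $\delta_0>0$ such that the following hold, where $T_c$ is the first time at which the error exceeds $\delta_0$.*

*(a) Any method that uses only $K$ decimals of the initial state has, for some initial state, $T_c\le K\ln10/\lambda'+C$.*

*(b) Consider an explicit Runge–Kutta method of order at least three, or a Taylor method of any order at least three that expands the branch valid at the start of each step. For every sufficiently small fixed step $h$, even in exact arithmetic, some initial state has*

$$T_c\le\frac3{\lambda'}\ln\frac1h+C.$$

*The initial states lie in a fixed neighbourhood of the saddle. The constant $C$ may depend on $\lambda'$ and on the Runge–Kutta method.*

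*Proof.* A left eigenvector $(l_v,l_\omega,l_\phi)$ for $\lambda$ satisfies

$$\lambda l_\phi=\frac{l_v}{I+1},\qquad \frac{Vl_\omega}{J}=\Big(\lambda+\frac a{I+1}\Big)l_v.$$

So all three components are nonzero. The local stable manifold is therefore the zero set of a $C^1$ function $H=\phi-S(u,v,\omega)$, with $\partial_\omega H\ne0$.

Let $\Phi_t$ be the flow. The function $H\circ\Phi_1$ vanishes where $H$ does, and its $\phi$-derivative at the saddle is $e^\lambda$. Hence $|H\circ\Phi_1|\ge e^{\lambda'}|H|$ in a ball of some radius $4\delta_0$. A state with $H\ne0$ leaves this ball within time $\ln(1/|H|)/\lambda'+C$.

Choose a point $z_*$ of the stable manifold with $\omega=0$ and $v<0$, whose forward orbit stays within $\delta_0/2$ of the saddle. At this point $\dot\omega=-uv/J<0$.

(a) Changing $\theta$ gives a state with the same $K$ decimals as $z_*$ and with $|H|\ge10^{-K}/3$. The two exact orbits separate by more than $2\delta_0$ within the stated time. They receive the same prediction, so one prediction fails.

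(b) Let $\Psi_h$ be the numerical step, and put $z_0=\Phi_{-\xi h}(z_*)$ with $0<\xi<1$. We have

$$X-X_+=\frac{2\mu_2}{J}\min(\omega,0)^2\,\mathbf e_\omega ,$$

where $\mathbf e_\omega$ is the unit vector in the $\omega$ direction. At a stage with node $c_i$ and weight $b_i$, the spin is $\dot\omega(z_*)(c_i-\xi)h+O(h^2)$. The local error for the analytic field $X_+$ is $O(h^4)$. Therefore

$$\Psi_h(z_0)-\Phi_h(z_0)=\frac{2\mu_2}{J}\dot\omega(z_*)^2h^3\Big[\sum_ib_i\max(c_i-\xi,0)^2-\frac{(1-\xi)^3}{3}\Big]\mathbf e_\omega+O(h^4).$$

For a Taylor method the sum is absent, and Cauchy's estimates make the remainder uniform in the order. The bracket is piecewise cubic in $\xi$ with nonzero leading coefficient, so we can fix $\xi$ where it does not vanish.

Then $z_1=\Psi_h(z_0)$ has $|H(z_1)|\ge ch^3$, while $H(\Phi_h(z_0))=0$. The exact orbits of $z_1$ and $\Phi_h(z_0)$ separate by more than $2\delta_0$ at a grid time below $3\ln(1/h)/\lambda'+C$. The numerical orbits of $z_0$ and $z_1$ coincide after a shift of one step. One of them must therefore have error exceeding $\delta_0$. ∎

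Theorems 1 and 2(a) show that the optimal worst-case horizon is $\Theta(K)$. This proves the linear form of the law fitted in [7].

For the chaotic case $I=2.2$ of [7], the left side of (5) at $0.9$ is below $2.5$, while $V>2.8$. So $\lambda>0.9$. To be reliable on $[0,T]$ for all states near the saddle, the scheme of [7] needs at least $ce^{0.3T}$ steps. Theorem 1 needs $\tilde O(T^3)$ bit operations.

Order loss at a kink is a known phenomenon [18]. Theorem 2(b) turns it into a bound on the predictable time.

### 3.2 Heteroclinic bifurcation

A *broadside passage* is a time at which $u=0$. Two successive passages form a *tumble* if $\omega$ has the same sign at both, and a *flutter* otherwise. Fix $A,B,C_T,C_R,\mu_2$, and define

$$\mu_*=\frac{(C_T+2B)V}{6\pi},\qquad c_1=\frac{BV}{\pi},\qquad c_2=\frac{2\mu_*}{V^2}+\frac1{V^3}.$$

For the coefficients of [7], $\mu_*\approx0.476$.

**Theorem 3.** *There is a constant $d_0$ with the following properties.*

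*(a) For every large $I$, there is a value $\mu_1=\mu_*-(d_0+o(1))I^{-1/2}$ at which an orbit connects the two edge-on equilibria.*

*(b) Let $d$ range over a compact subset of $(d_0,\infty)$, and let $\mu_1=\mu_*-dI^{-1/2}$. For all sufficiently large $I$, every infinite sequence of flutters and tumbles is performed by a solution of (1). The return map to $u=0$ has a compact forward-invariant set with topological entropy at least $\ln2$.*

*(c) Given any relative tolerance, for large $I$ these solutions can be chosen so that all times between passages agree, within that tolerance, with*

$$\frac{IV}{2}\ln\Big(1+\frac{c_1c_2V}{d-d_0}\Big).$$

The timing is thus almost periodic, while the choice between flutter and tumble is arbitrary. These are the two features by which [7] describes heteroclinic bifurcation chaos.

The mechanism resembles the homoclinic explosion in the Lorenz system [19]. The proof combines a Melnikov-type energy balance [20] with stretching along paths [21].

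**Reduction to a pendulum.** Put $\varepsilon=I^{-1/2}$, $U=q(\cos\alpha,\sin\alpha)$ and $\beta=\theta+\alpha+\pi/2$. Thus $\beta$ is the angle between the velocity and the downward vertical, and $D=V^{-2}+(2B/\pi)\sin^2\alpha$. For $q$ near $V$, (1) gives

$$
\begin{aligned}
\dot q&=\varepsilon^2(\cos\beta-Dq^2+\omega q\sin2\alpha)+O(\varepsilon^4),\\
\dot\beta&=\varepsilon^2\Big(-\kappa q\sin\alpha\cos\alpha-\frac{\sin\beta}{q}+\Big(\frac{2C_R}{\pi}+\cos2\alpha\Big)\omega\Big)+O(\varepsilon^4),\\
\dot\alpha&=\dot\beta-\omega .
\end{aligned}
$$

The remainders are smooth and affine in $\omega$. Hence $\dot\alpha=2\varepsilon qw$ defines a smooth change of variable from $\omega$ to $w$, with $\omega=-2\varepsilon qw+O(\varepsilon^2)$. For bounded $w$,

$$\ddot\alpha=\ddot\beta-\dot\omega=4\varepsilon^2q^2\sin\alpha\cos\alpha-2\varepsilon^3q(4\mu_1+\kappa q\cos2\alpha)w+O(\varepsilon^4).$$

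Let a prime denote differentiation in the time $s$ given by $ds=2\varepsilon q\,dt$. Then

$$
\begin{aligned}
\alpha'&=w,\qquad w'=\sin\alpha\cos\alpha+\varepsilon Gw+\varepsilon^2R_1,\\
q'&=\varepsilon\,\frac{\cos\beta-Dq^2}{2q}+\varepsilon^2R_2,\qquad
\beta'=-\varepsilon\Big(\frac\kappa2\sin\alpha\cos\alpha+\frac{\sin\beta}{2q^2}\Big)+\varepsilon^2R_3,
\end{aligned}
$$

where

$$G=-\frac{2\mu_1}{q}-\frac\kappa2\cos2\alpha-\frac{\cos\beta}{2q^2}+\frac D2 .$$

The $R_i$ are locally Lipschitz in the state, $\mu_1$ and $\varepsilon\ge0$, and they vanish at the edge-on equilibria. The system is $\pi$-periodic in $\alpha$ and is invariant under $(\alpha,w,\beta)\mapsto(-\alpha,-w,-\beta)$.

Now put

$$\mu_1=\mu_*-\varepsilon d,\qquad q=V-\varepsilon p,\qquad\beta=\varepsilon\psi,\qquad k=\tfrac23(\kappa+B/\pi).$$

The value of $\mu_*$ is chosen so that

$$G=G_0+\varepsilon(2d/V-c_2p)+O(\varepsilon^2),\qquad G_0=\tfrac k2(3\sin^2\alpha-2).$$

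Define a scaled energy $E$ by

$$\varepsilon^2E=w^2-\sin^2\alpha+\varepsilon kw\sin\alpha\cos\alpha .\tag{6}$$

The last term in (6) cancels the contribution of $G_0$ to the derivative, because of the identity

$$\sin^2\alpha\cos^2\alpha+w^2\cos2\alpha=w^2(2-3\sin^2\alpha)-(w^2-\sin^2\alpha)\cos^2\alpha .$$

Write $\rho=|w|+|\sin\alpha|$ and $\nu=|p|+|\psi|$. For bounded $p,\psi,E,d$ we obtain

$$
\begin{aligned}
w'&=\sin\alpha\cos\alpha+O(\varepsilon\rho+\varepsilon^3\nu),\\
p'&=c_1\sin^2\alpha-\varepsilon p/V^2+O(\varepsilon\rho+\varepsilon^2\nu),\\
\psi'&=-\tfrac\kappa2\sin\alpha\cos\alpha-\varepsilon\psi/(2V^2)+O(\varepsilon\rho+\varepsilon^2\nu),\\
E'&=2(2d/V-c_2p)w^2+Q(\alpha,w)-\varepsilon kE+O(\varepsilon\rho).
\end{aligned}\tag{7}
$$

Here

$$Q=2wR_1^0+kG_0w\sin\alpha\cos\alpha+k^2w\sin\alpha\cos^3\alpha ,$$

and $R_1^0$ is $R_1$ at $q=V$, $\beta=0$, $\mu_1=\mu_*$, $\varepsilon=0$. The function $Q$ is $O(\rho^2)$, is independent of $d$, and is invariant under both symmetries.

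**One excursion.** By symmetry, we may place a broadside passage at $s=0$, with $\alpha=-\pi/2$ and $w>0$. It is described by $(p,\psi,E)$. Let $\tau\le\infty$ be the time of the next passage, and let hats denote the values there. The excursion is a tumble if it ends at $\alpha=\pi/2$, and a flutter if it ends at $\alpha=-\pi/2$.

The limiting pendulum has the incoming orbit $w=-\sin\alpha=\operatorname{sech}s$ for $s\ge0$. Its outgoing orbits are $w=\sin\alpha=\pm\operatorname{sech}s$ for $s\le0$. Let $Q_{\rm in}$ and $Q_{\rm out}$ be the integrals of $Q$ along them; by symmetry, $Q_{\rm out}$ does not depend on the sign. Put

$$\mathcal A(p)=\frac{4d}V-2c_2p-c_1c_2+Q_{\rm in},\qquad \mathcal B(p)=\frac{4d}V-2c_2p+c_1c_2+Q_{\rm out}.$$

With $d_0=V(4c_1c_2-Q_{\rm in}-Q_{\rm out})/8$, we have

$$\mathcal A(p)+\mathcal B(p)=4c_2(p_*-p),\qquad p_*=c_1+\frac{2(d-d_0)}{c_2V}.\tag{8}$$

**Lemma 5.** *Let $m=E+\mathcal A(p)$ at the initial passage. The following hold as $\varepsilon\to0$, uniformly for bounded $p,\psi,E,d$.*

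*(i) If $\tau<\infty$, then*

$$
\begin{aligned}
\hat p&=c_1+(p+c_1)e^{-\varepsilon\tau/V^2}+o(1),\\
|\hat\psi|&\le|\psi|e^{-\varepsilon\tau/(2V^2)}+\kappa+o(1),\\
\hat E&=me^{-k\varepsilon\tau}+\mathcal B(\hat p)+o(1).
\end{aligned}
$$

*(ii) If $\tau\ge2\varepsilon^{-1/2}$, including $\tau=\infty$, then $m=o(1)$.*

*(iii) If $m$ is bounded away from zero, the excursion is a tumble for $m>0$ and a flutter for $m<0$.*

*(iv) If $\tau=\infty$, the solution tends to an edge-on equilibrium.*

*Proof.* Consider an initial part $[0,s_1]$ of the excursion on which $|p|,|\psi|,|E|\le N_0$. Take $\varepsilon$ small in terms of $N_0$.

By (6), $|w|\ge1/2$ whenever $|\alpha|\ge\pi/4$. So the excursion has $|\alpha|\le\pi/4$ on a single interval, and spends a bounded time outside it. On that interval $\cos\alpha>0.7$, and

$$(w\pm\sin\alpha)'=\pm\cos\alpha\,(w\pm\sin\alpha)+O(\varepsilon\rho+\varepsilon^3\nu).\tag{9}$$

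Integrate the minus equation forward and the plus equation backward. Since $\rho=\max_\pm|w\pm\sin\alpha|$, absorbing the $\varepsilon\rho$ terms in a weighted supremum norm gives

$$\rho(s)\le C\big(e^{-s/2}+e^{-(s_1-s)/2}+\varepsilon^2\big),\tag{10}$$

with $C$ independent of $N_0$. Variation of constants in (7) now bounds $p$ and $\psi$, and then $E$, independently of $N_0$. A sufficiently large $N_0$ is therefore never reached. So (10) holds with $s_1=\tau$, the second exponential being absent if $\tau=\infty$.

On bounded time intervals at its two ends, the excursion converges to the incoming orbit and to an outgoing orbit. Along the incoming part, $p(s)\to p+c_1\tanh s$. Along the outgoing part, $p(\tau+s)\to\hat p+c_1\tanh s$. Apply variation of constants to (7) again. The remainders contribute $O(\varepsilon)$, and (10) justifies dominated convergence in the other terms. The two ends contribute, respectively:

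- $c_1$ and $c_1$ to $p$;
- $\kappa/2$ and $\kappa/2$ in modulus to $\psi$;
- $\mathcal A(p)$ and $\mathcal B(\hat p)$ to $E$.

This proves (i). The same calculation gives

$$E(s)=m+o(1)\quad\text{whenever } s\to\infty,\ \ \tau-s\to\infty,\ \ \varepsilon s\to0.\tag{11}$$

For (ii), take $s=\varepsilon^{-1/2}$. Then (10) gives $\rho=O(\varepsilon^2)$, so $E(s)=o(1)$ by (6). Now use (11).

For (iii), we know from (ii) that $\tau<2\varepsilon^{-1/2}$. A tumble contains a time with $\alpha=0$, where $\varepsilon^2E=w^2\ge0$. A flutter contains a time with $w=0$, where $\varepsilon^2E=-\sin^2\alpha\le0$. At either time $\rho=O(\varepsilon)$, so its distance from both ends tends to infinity. Thus (11) applies and determines the sign of $m$.

For (iv), let $\bar\rho$ and $\bar\nu$ be the upper limits of $\rho$ and $\nu$ as $s\to\infty$. Equations (9) and (7) give

$$\bar\rho\le C(\varepsilon\bar\rho+\varepsilon^3\bar\nu),\qquad\bar\nu\le C(\bar\rho/\varepsilon+\varepsilon\bar\nu).\tag{12}$$

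For small $\varepsilon$, both limits must vanish. ∎

*Proof of Theorem 3.* (a) Follow a branch of the one-dimensional unstable manifold of an edge-on equilibrium. The estimates of Lemma 5 apply from $s=-\infty$, where $p=\psi=E=0$. The branch must reach a broadside passage. Otherwise (12) would hold with suprema over all time, and the branch would be the equilibrium itself.

At that passage $p=c_1+o(1)$, $\psi$ is bounded, and $E=\mathcal B(c_1)+o(1)$. By (8), the next excursion has

$$m=8(d-d_0)/V+o(1).$$

For any fixed $\gamma>0$ and small $\varepsilon$, this excursion is a flutter at $d=d_0-\gamma$ and a tumble at $d=d_0+\gamma$. The unstable manifold depends continuously on $d$, and the passages are transversal. So the two outcomes occur on disjoint open sets of $d$. Some intermediate $d$ has $\tau=\infty$, and Lemma 5(iv) gives the connection. It joins the two distinct edge-on equilibria, since $\alpha$ changes by $\pi$. As $\gamma$ is arbitrary, (a) follows.

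(b) Here $p_*>c_1$. Fix $0<\gamma<\min\{c_1,p_*-c_1\}$. Call a passage *admissible* if

$$|p-p_*|\le\gamma,\qquad|\psi|\le L_0,\qquad|E-\mathcal B(p)|\le c_2\gamma ,$$

where $L_0$ is chosen below. Call an arc of admissible passages *spanning* if it joins $p=p_*-\gamma$ to $p=p_*+\gamma$.

We claim that, for either prescribed outcome, every spanning arc contains a compact subarc that has this outcome and whose image is again spanning.

By (8), $m\ge3c_2\gamma$ at the end $p=p_*-\gamma$, and $m\le-3c_2\gamma$ at the other end. So the first end tumbles and the second flutters. At both ends $\varepsilon\tau\to0$ by Lemma 5(ii). Hence

$$\hat p=p+2c_1+o(1)>p_*+\gamma .$$

Start from the end with the prescribed outcome, and follow the arc for as long as that outcome persists. Both outcomes are open conditions, so we arrive at a point with $\tau=\infty$. On approaching it, $\tau\to\infty$ by continuous dependence. Lemma 5(i) then gives

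$$\hat p=c_1+o(1)<p_*-\gamma .$$

There is consequently a compact subarc on which $\hat p$ stays in $[p_*-\gamma,p_*+\gamma]$ and joins its endpoints. On this subarc, $e^{-\varepsilon\tau/V^2}$ lies within $o(1)$ of

$$\Big[\frac{p_*-\gamma-c_1}{p_*+\gamma+c_1},\ \frac{p_*+\gamma-c_1}{p_*-\gamma+c_1}\Big]\subset(0,1).\tag{13}$$

Thus $\tau_1\le\varepsilon\tau\le\tau_2$, with positive constants $\tau_1,\tau_2$ independent of $L_0$. Choose $L_0$ so that

$$L_0e^{-\tau_1/(2V^2)}+\kappa+1\le L_0,$$

and only then take $\varepsilon$ small. Lemma 5(i) gives $|\hat\psi|\le L_0$. Parts (i) and (ii) give $\hat E=\mathcal B(\hat p)+o(1)$. The image is therefore spanning, which proves the claim.

Apply the claim repeatedly to one spanning arc, following any prescribed sequence of outcomes. The resulting nested compact subarcs have a common point, and its trajectory performs that sequence.

Consider the set of passages that are admissible and whose forward returns are all admissible, with $\varepsilon\tau\in[\tau_1,\tau_2]$. With $\theta$ taken modulo $2\pi$ and the position omitted, this set is compact and forward invariant. The sequence of outcomes maps it continuously onto the full shift on two symbols and commutes with the dynamics. Its entropy is therefore at least $\ln2$.

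(c) The physical duration of an excursion is $\tau(1+O(\varepsilon))/(2\varepsilon V)$. As $\gamma\to0$, the interval (13) shrinks to $(p_*-c_1)/(p_*+c_1)$. Substituting (8) gives the stated time. ∎

## 4 Discussions and concluding remarks

The two nonsmooth terms of the falling disk model cost only logarithmic factors in high-precision prediction. The spin reverses boundedly often per unit time, and a near-stop can be crossed in logarithmically many Taylor steps. The CNS then has a guaranteed error and a nearly cubic cost for every initial state, with no second run needed for validation.

Theorems 1 and 2 hold for all the coefficient values used in [7]. They are asymptotic, worst-case statements. We have not implemented the algorithm or optimized its constants, and a particular trajectory may remain predictable for longer than the bounds of Theorem 2.

Theorem 3 allows the values of $C_T,C_R,A,B,\mu_2$ used in [7], but it requires large $I$ and $\mu_1$ near $0.476$. It does not prove chaos at $I=2.2$, $\mu_1=0.2$, and it does not conflict with the numerical origin of the irregular motions seen near $I=1.219$. It does show that, for an open set of parameters, heteroclinic bifurcation chaos belongs to the equations themselves. Whether the chaotic set is part of an attractor, and whether a real disk displays this mode, remain open.
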